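\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cox}{\mathsf{h}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Central measures and nilpotent orbits]{Harmonic functions on multiplicative graphs at roots of unity and nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Thoma theorem for quantum groups at roots of unity in every Lie type. We determine all the points of a maximal torus at which every tilting character is nonnegative. Their Weyl group orbits are in explicit bijection with the adjoint orbits having real spectrum, so that a nilpotent parameter appears beside the classical real one. We deduce the minimal boundary of the multiplicative graph defined by the tensor powers of a fixed simple module, when the order of the root of unity is large enough. The associated Markov chains are absorbed in the Kazhdan--Lusztig cell of their nilpotent parameter.
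\end{abstract}

\section{Introduction}

The subject of this paper is the family of Markov chains compatible with the decomposition of the tensor powers of a representation. Let $G$ be a simply connected simple complex group, with Lie algebra $\g$ and maximal torus $T$. Given a simple module $V(\kappa)$, the components of the modules $V(\kappa)^{\otimes n}$ are the vertices of a multiplicative graph in the sense of Kerov and Vershik \cite{Ke}. Its nonnegative harmonic functions encode the central measures on its infinite paths. Lecouvey, Lesigne and Peign\'e \cite{LLP} studied the central measures with a drift inside the Weyl chamber. They identified them with Pitman transforms of random Littelmann paths and expressed their harmonic functions through Weyl characters. The whole minimal boundary is the dominant part of the weight polytope, by a theorem of Handelman \cite{Ha} made explicit by Lecouvey and Tarrago \cite{LT}. Behind these results lies a finite-dimensional form of Thoma's theorem: all the Weyl characters are nonnegative at $t\in T$ if and only if $t=\exp x$ with $x$ real.

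We consider the same problem for the quantum group $U_q(\g)$ at a root of unity. Tensor powers are then no longer semisimple. They split into indecomposable tilting modules $T(\lambda)$, whose characters $\tau_\lambda$ involve affine Kazhdan--Lusztig polynomials \cite{So1,So2}. Call $t\in T$ \emph{positive} when $\tau_\lambda(t)\geq0$ for all $\lambda$. Two kinds of positive points are classical: the real points $\exp x$, and the point giving the Frobenius--Perron dimensions of the fusion quotient \cite{AP}. For $\mathfrak{sl}_2$, the corresponding measures were studied in \cite{LPRS}. More points must exist in higher rank. Indeed, Ostrik \cite{Os} attached a tensor ideal to each nilpotent orbit, and Coulembier, Etingof and Ostrik \cite{CEO} obtained a finite tensor category from each distinguished orbit. A formula for the Frobenius--Perron dimension of these categories is conjectured in \cite{OU}. We know of no published classification of the positive points.

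Our main result (Theorem \ref{Th_main}) is such a classification. To state it simply, let $q$ have odd order $\ell$, larger than the Coxeter number and prime to $3$ in type $G_2$. \emph{The positive points are exactly the conjugates in $T$ of the elements}
\begin{equation}\label{intro}
\exp\Bigl(x+\frac{\pi i}{\ell}\,h\Bigr),
\end{equation}
\emph{where $x\in\g$ is semisimple with real eigenvalues and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple, possibly zero, commuting with $x$. Two such elements are conjugate if and only if the corresponding elements $x+e$ are.} The two classical kinds correspond to $e=0$ and to $e$ regular. The proof covers all roots of unity of large enough order for which Soergel's character formula holds. When the order of $q^2$ is divisible by the lacing number, the triples must be taken in the Langlands dual algebra.

From this we obtain all the time-homogeneous harmonic functions for any generating tilting module (Corollary \ref{Cor_hom}). We also obtain the complete minimal boundary of the graph of tensor powers of $T(\kappa)$, provided $\ell$ exceeds a bound depending on $\kappa$ (Theorem \ref{Th_boundary}). The parameter $e$ has a probabilistic meaning: the chain is eventually trapped in the cell that Lusztig's bijection attaches to $e$. The analogous classification for algebraic groups in characteristic $p$ is not treated here.

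The two halves of the main theorem are proved by different methods. To show that \eqref{intro} is positive, we write the value of a tilting character as a continuous function on the fundamental alcove. At points with large prime denominator $p$, this function computes a tilting character in characteristic $p$, and its sign is found by restriction to a subgroup $SL_2$. (Restricting tilting modules to such subgroups is a familiar device, see \cite{Se}.) These points are dense. For the converse we use Perron--Frobenius theory on the least cell where a positive point does not vanish. This cell is usually infinite. A Harnack inequality, obtained from Lusztig's asymptotic ring \cite{Lu}, shows that the point is determined by a positive character of a subring of the latter. Bezrukavnikov \cite{Be} identified this subring with the representation ring of a reductive centralizer, and a count finishes the proof.

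Section 2 gathers what we need on multiplicative graphs, and Section 3 what we need on tilting modules and cells. The points \eqref{intro} are shown to be positive in Section 4, and to be the only positive points in Section 5. Section 6 draws the consequences for harmonic functions and Markov chains.

\bigskip
\noindent\textbf{MSC classification:} 05E10, 17B08, 17B37, 20C08, 60J10, 60J50.

\section{Multiplicative graphs}

\subsection{Background on harmonic functions}

A \emph{based algebra} is a commutative $\R$-algebra $B$ with a countable basis which contains $1$ and has nonnegative structure constants. Let $B_+$ be the cone spanned by the basis, and write $a\leq b$ when $b-a\in B_+$. A linear form is \emph{positive} when it is nonnegative on $B_+$. We use the same terms in any vector space with a distinguished basis. A \emph{positive character} is a positive unital algebra morphism $B\to\R$. The ring theorem of Kerov and Vershik reads as follows (see \cite{Ke} and \cite[\S2]{LT}).

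\begin{theorem}\label{Th_ring}
Let $v\in B_+$ be such that each basis element occurs in a power of $v$. The positive forms $f$ with $f(1)=1$ and $f(vb)=f(b)$ for all $b$ form a compact convex set. Its extreme points are the positive characters with $f(v)=1$.
\end{theorem}

Suppose that $B$ is graded, that the basis is homogeneous and that $v$ has degree one. The \emph{multiplicative graph} has the basis as set of vertices, with an arrow $b\to b'$ weighted by the coefficient $[vb:b']$. The forms above are its \emph{harmonic functions}, and the extreme ones make up its \emph{minimal boundary}. The central measure defined by $f$ is the law of the Markov chain starting at $1$ with transitions $[vb:b']f(b')/f(b)$.

\subsection{Two lemmas on positivity}

\begin{lemma}\label{Lem_PF}
Let $\mathcal K\neq\{0\}$ be a finite-dimensional closed convex cone containing no line. A commuting family of linear maps preserving $\mathcal K$ has a common eigenvector in $\mathcal K$, with nonnegative eigenvalues.
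\end{lemma}

\begin{proof}
Choose a nonzero closed convex subcone, stable under the family, of least dimension. By the Perron--Frobenius theorem, each map has an eigenvector in it with a nonnegative eigenvalue. The intersection of the subcone with that eigenspace is again stable. By minimality it has the same span, so the map is scalar on the subcone.
\end{proof}

An element of the Lie algebra of an algebraic group is \emph{hyperbolic} when it is diagonalizable with real eigenvalues in every representation. The next lemma is the classical Thoma theorem mentioned in the introduction. The argument is of the kind used in \cite{LT}; we include it because our groups are not connected.

\begin{lemma}\label{Lem_classical}
Let $F$ be a complex reductive group. Each positive character $\psi$ of its representation ring has the form $E\mapsto\tr(\exp x,E)$ with $x\in\Lie F$ hyperbolic.
\end{lemma}

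\begin{proof}
The complexified representation ring is the algebra of regular class functions on $F$. So $\psi$ is the evaluation at a semisimple $s\in F$. Apply $\psi$ to the Schur functors of a faithful module $E$. All Schur polynomials are then nonnegative at the eigenvalues of $s$ on $E$. By \cite{ASW} these eigenvalues are positive reals. Hence $s=\exp x$ with $x$ real diagonalizable, and $\exp(\R x)$ lies in the Zariski closure of the group generated by $s$.
\end{proof}

\section{Tilting modules}

\subsection{Background on quantum groups at roots of unity}

Let $\Phi$ be the root system of $G$, with simple roots $\alpha_i$, $i\in I$, Weyl group $W$ and Coxeter number $\cox$. We write $Q\subset P$ for the root and weight lattices, $P_+$ for the dominant weights and $\rho$ for the half sum of the positive roots. Put $P_\R=P\otimes\R$. Let $\mathfrak a\subset\mathfrak h=\Lie T$ be the real span of the coroots.

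Fix a root of unity $q\in\C$ and let $\ell$ be the order of $q^2$. Normalize the short roots by $(\alpha,\alpha)=2$, and let $\ell_\alpha$ be the order of $q^{(\alpha,\alpha)}$. The vectors $\alpha^*=\ell_\alpha\alpha$ form a root system $\Phi^*$, with Weyl group $W$, Coxeter number $\cox$ and root lattice $Q^*\subset Q$. Let $\g^*$ be the Lie algebra with Cartan subalgebra $\mathfrak h$ and root system $\Phi^*$, and let $G^*$ be its adjoint group. If all $\ell_\alpha$ equal $\ell$, then $\g^*\simeq\g$, the coroots being divided by $\ell$. Otherwise $\g^*$ is Langlands dual to $\g$.

We work with finite-dimensional type $1$ modules over Lusztig's divided power algebra $U_q(\g)$, see \cite{AP}. The indecomposable tilting modules $T(\lambda)$ are indexed by their highest weight $\lambda\in P_+$, and tensor products of tilting modules are tilting. The characters $\tau_\lambda=\ch T(\lambda)$ therefore make
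\[
R=\R[P]^W
\]
a based algebra. We always use this basis of $R$. Its positive characters are the evaluations at the positive points of $T$, and two points give the same character exactly when they are $W$-conjugate.

\subsection{Tilting characters}

The affine Weyl group $W_a=W\ltimes Q^*$ acts on $P_\R$. It is a Coxeter group, with length function $l$, generated by the reflections in the walls of the alcove
\[
\mathcal C=\{z\in P_\R\mid 0<\langle z,\alpha^\vee\rangle<\ell_\alpha\text{ for all }\alpha>0\}.
\]
Let $W^f$ be the set of $w\in W_a$ which are shortest in $Ww$. Let $C_w=\sum_yP_{y,w}(1)\,y\in\Z W_a$ be the Kazhdan--Lusztig basis specialized at $1$. Its structure constants are nonnegative. The antispherical module $N=\sgn\otimes_{W}\R W_a$ has the basis
\[
b_w=1\otimes C_w=\sum_{y\in W^f}n_{y,w}\otimes y,\qquad w\in W^f,
\]
and $1\otimes C_w=0$ for $w\notin W^f$.

For $z\in P$ put $\chi[z]=\sum_{u\in W}\sgn(u)e^{uz}\big/\sum_{u\in W}\sgn(u)e^{u\rho}$. For $n\in N$, define $n[z]\in R$ linearly by $(1\otimes y)[z]=\chi[yz]$. Multiplication by $R$ on $\R[P]$ commutes with the action of $W_a$. By the Weyl character formula,
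\begin{equation}\label{iso}
N\otimes_{W_a}\R[P]\longrightarrow R,\qquad n\otimes e^z\longmapsto n[z]
\end{equation}
is an isomorphism of $R$-modules.

Assume $\ell_\alpha>\cox$ for all $\alpha$, and put $\Omega=\overline{\mathcal C}\cap P$. Then $\rho\in\mathcal C$, and each wall of $\mathcal C$ contains a point of $\Omega$ lying on no other wall. For $z\in\Omega$ let $W_z\subset W_a$ be its stabilizer, with longest element $w_z$. We have $C_{w_z}=\sum_{u\in W_z}u$. The map $(w,z)\mapsto\lambda=wz-\rho$ is a bijection from the pairs with $z\in\Omega$ and $w\in W^f$ longest in $wW_z$ onto $P_+$. We write $w=w(\lambda)$. \emph{Soergel's formula} is the identity
\begin{equation}\label{Soergel}
\tau_\lambda=\frac1{|W_z|}\,b_w[z].
\end{equation}

\begin{definition}
The root of unity $q$ is \emph{admissible} when $\ell_\alpha>\cox$ for all $\alpha$, and \eqref{Soergel} holds for $\g$ and for the simple factors of its Levi subalgebras.
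\end{definition}

Roots of odd order $\ell>\cox$, prime to $3$ in type $G_2$, are admissible \cite{So1,So2,ABG}. For the use of \eqref{Soergel} at other orders, see \cite{OU} and its references. \emph{From now on $q$ is admissible.}

The translation functors between the blocks of $\rho$ and $z\in\Omega$ act on characters by $n[\rho]\mapsto n[z]$ and $n[z]\mapsto(nC_{w_z})[\rho]$. They are direct summands of the functors of tensoring with fixed tilting modules (see \cite{AP,An} and \cite[II.7]{Ja}). As $\Omega$ is finite, there is $r_0\in R_+$ such that
\begin{equation}\label{transl}
b_w[z]\leq r_0\,b_w[\rho]\quad\text{and}\quad(b_wC_{w_z})[\rho]\leq r_0\,b_w[z]\qquad(w\in W^f,\ z\in\Omega).
\end{equation}

\begin{lemma}\label{Lem_dom}
For each $y\in W_a$ there is $r\in R_+$ such that $(b_wC_y)[\rho]\leq r\,b_w[\rho]$ for all $w\in W^f$.
\end{lemma}

\begin{proof}
If $y=s$ is a simple reflection, choose $z$ with $W_z=\{1,s\}$. Then $r=r_0^2$ works by \eqref{transl}. If $y=s_1\cdots s_k$ is reduced, then $C_y\leq C_{s_1}\cdots C_{s_k}$ in the Kazhdan--Lusztig basis, and $r=r_0^{2k}$ works.
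\end{proof}

\subsection{Cells and the asymptotic ring}

The two-sided cells of $W_a$ are ordered so that the $C_w$ with $w$ in a cell $\leq c$ span an ideal. Its quotient by the span of the lower cells is the \emph{cell bimodule} of $c$. Lusztig's asymptotic ring $\mathcal J_c$, taken over $\R$, has a basis $(j_w)_{w\in c}$. We write $j_xj_y=\sum_z\gamma_{x,y}^zj_z$, and identify $\mathcal J_c$ with the cell bimodule by $j_w\leftrightarrow C_w$. For a $G^*$-module $V$, let $\theta_V\in\Z W_a$ be the sum of the translations by the weights of $V$, counted with multiplicity. It is a central element. We shall use the following results.

\begin{theorem}\label{Th_cells}
Let $c$ be a two-sided cell and $\Gamma=c\cap W^f$.
\begin{enumerate}
\item[(i)] The group $W_a$ has finitely many left cells. The set $\Gamma$ is a right cell and contains a unique distinguished involution $d$.
\item[(ii)] The integer $\gamma_{x,y}^z$ lies between $0$ and the coefficient of $C_z$ in $C_xC_y$. If it is nonzero, then $z\sim_Rx$, $z\sim_Ly$ and $l(x)+l(y)+l(z)\equiv l(d)\pmod2$. If $x\sim_Ly$, then $j_xj_{y^{-1}}j_y\geq j_x$. If $w\in\Gamma$, then $j_dj_w=j_w$.
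\item[(iii)] Left multiplication in $\mathcal J_c$ commutes with the right action of $W_a$, and right multiplication commutes with the left action.
\item[(iv)] There is a bijection $c\mapsto G^*\cdot e_c$ from the two-sided cells to the nilpotent orbits of $\g^*$. Let $F_c$ be a maximal reductive subgroup of the centralizer of $e_c$ in $G^*$. The span $\mathcal J_c^0$ of the $j_w$, $w\in\Gamma\cap\Gamma^{-1}$, is isomorphic to the representation ring of $F_c$ over $\R$, the $j_w$ corresponding to the simple modules $E_w$. In the cell bimodule,
\[
\theta_V\cdot j_d=\sum_{w\in\Gamma\cap\Gamma^{-1}}(-1)^{l(w)+l(d)}\,[V|_{F_c}:E_w]\,j_w .
\]
\end{enumerate}
\end{theorem}

Assertions (i)--(iii) and the bijection are due to Lusztig \cite{Lu} and Lusztig--Xi \cite{LX}. The rest of (iv) is \cite[Theorems 1--3]{Be}, restated in \cite[\S3.4]{BO}. There, $V|_{F_c}$ is matched with the class, modulo lower cells, of the convolution of the central sheaf $Z(V)$ with the simple perverse sheaf $L_d$. In the Grothendieck ring $\Z W_a$, the class of $Z(V)$ is $\theta_V$ \cite{Ga,AB} and that of $L_w$ is $(-1)^{l(w)}C_w$. This gives the signs above.

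For $\lambda\in P_+$, let $c(\lambda)$ be the two-sided cell of $w(\lambda)$. Let $R_{\leq c}$ be the span of the $\tau_\lambda$ with $c(\lambda)\leq c$, and let $N_{\leq c}$ be the span of the $b_w$ with $w$ in a cell $\leq c$. Define $R_{<c}$ and $N_{<c}$ similarly, and set
\[
M_c=R_{\leq c}/R_{<c},\qquad N_c=N_{\leq c}/N_{<c}.
\]
The right $W_a$-module $N_c$ is identified with the span of the $j_w$, $w\in\Gamma$. So $\mathcal J_c^0$ acts on it on the left.

\begin{lemma}\label{Lem_Mc}
The spaces $R_{\leq c}$ and $R_{<c}$ are ideals of $R$. The formula $a\cdot n[z]=(an)[z]$ defines an $R$-linear action of $\mathcal J_c^0$ on $M_c$. Each $j_w\in\mathcal J_c^0$ preserves the positive cone of $M_c$.
\end{lemma}

\begin{proof}
For $w\in W^f$ and $z\in\Omega$ we have $|W_z|\,b_w[z]=(b_wC_{w_z})[z]$. The element $b_wC_{w_z}$ is a nonnegative combination of $b_y$, where $y\leq_Rw$ is longest in $yW_z$. By \eqref{Soergel}, the $b_w[z]$ with $w$ in a cell $\leq c$ and $z\in\Omega$ thus span the cone $R_{\leq c}\cap R_+$. Hence \eqref{iso} maps $N_{\leq c}\otimes_{W_a}\R[P]$ onto $R_{\leq c}$, which is therefore an ideal. The same holds for $R_{<c}$.

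The $W_a$-module $\R[P]$ is projective because all stabilizers are finite. So $M_c\simeq N_c\otimes_{W_a}\R[P]$. The action is well defined by Theorem \ref{Th_cells}(iii), and it preserves the cone spanned by the $b_w[z]$ by (ii).
\end{proof}

\section{Positive points from nilpotent elements}

\subsection{The points $t(x,e)$}

Consider an adjoint orbit in $\g^*$ \emph{with real spectrum}. This is the orbit of an element with Jordan decomposition $x+e$, where $x$ is hyperbolic. We may take $x\in\mathfrak a$ dominant. Its centralizer $\mathfrak l_x\subset\g^*$ is a Levi subalgebra, with Weyl group $W_x$. Embed $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$ of $\mathfrak l_x$. After conjugation, $h$ lies in $\mathfrak a$ and is dominant for $\mathfrak l_x$. The orbit and the pair $(x,h)$ determine each other \cite{CM}. We set
\[
Y=x+\pi ih\in\mathfrak h,\qquad t(x,e)=\exp Y\in T.
\]
When all $\ell_\alpha$ equal $\ell$, this is \eqref{intro}. The simple roots of $\mathfrak l_x$ take the values $0,1,2$ on $h$. Therefore
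\begin{equation}\label{bound}
0\leq\ell_\alpha\,\alpha(h)\leq2(\cox-1)\qquad\text{if }\alpha>0\text{ and }\alpha(x)=0.
\end{equation}

\begin{lemma}\label{Lem_inj}
Distinct orbits give points $t(x,e)$ which are not $W$-conjugate.
\end{lemma}

\begin{proof}
Suppose $w\,t(x,e)=t(x',e')$. Taking absolute values gives $x=x'$ and $w\in W_x$. As $G$ is simply connected, $w(h/2)-h'/2$ lies in the coroot lattice of $\Phi$. It also lies in the span of the coroots of $\Phi_x=\{\alpha\in\Phi\mid\alpha(x)=0\}$. Hence $h/2$ and $h'/2$ are conjugate under the semidirect product of $W_x$ and the coroot lattice of $\Phi_x$. By \eqref{bound}, both lie in the closed fundamental alcove of this group. So $h=h'$.
\end{proof}

For a $W$-invariant family $k=(k_\alpha)$ of positive reals, put
\[
D(k)=\prod_{\alpha>0}\frac{2\sinh(k_\alpha\alpha(Y)/2)}{\alpha(Y)},
\]
a factor being read as $k_\alpha$ when $\alpha(Y)=0$.

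\begin{lemma}\label{Lem_D}
If $k_\alpha\leq\ell_\alpha/\cox$ for all $\alpha$, then $D(k)>0$.
\end{lemma}

\begin{proof}
If $\alpha(x)=0$, the factor is $2\sin(\pi k_\alpha\alpha(h)/2)/(\pi\alpha(h))$. It is positive by \eqref{bound}. If $\alpha(x)>0$, the factor is nonzero, and it is positive when $\alpha(h)=0$. Some element of $W_x$ sends $h$ to $-h$. It matches the remaining roots with $\alpha(h)>0$ to those with $\alpha(h)<0$, and the matched factors are complex conjugates.
\end{proof}

The quotient $\sum_{u\in W}\sgn(u)e^{\langle uz,Y'\rangle}\big/\prod_{\alpha>0}\alpha(Y')$ is an entire function of $(z,Y')$. Let $\Theta(z)$ be its value at $Y'=Y$. For $w\in W^f$, define a smooth function on $P_\R$ by
\[
\Psi_w(z)=\sum_{y\in W^f}n_{y,w}\,\Theta(yz).
\]
The Weyl denominator formula gives
\begin{equation}\label{quantumvalue}
b_w[z]\bigl(t(x,e)\bigr)=\Psi_w(z)/D(1)\qquad(z\in P).
\end{equation}

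\subsection{Reduction modulo large primes}

Let $H$ be the split simply connected group with root system $\Phi^*$. Write $P^*\subset P_\R$ for its weight lattice and $\rho^*$ for the half sum of its positive roots. Let $T_p(\nu)$ be the indecomposable tilting module of highest weight $\nu$ for $H$ over $\overline{\mathbb F}_p$. We regard its character as a function on the complex maximal torus of $H$.

\begin{lemma}\label{Lem_modular}
If $p$ is large enough, then $\ch T_p(\nu)(\exp(Y/p))\geq0$ for every dominant $\nu\in P^*$. The inequality is strict if $T_p(\nu)$ is not free over $\overline{\mathbb F}_p[e]/(e^p)$.
\end{lemma}

\begin{proof}
Let $T_x$ be the connected center of the centralizer of $x$ in $H(\C)$. The triple defines a homomorphism $\iota:SL_2\times T_x\to H$, and
\[
\exp(Y/p)=\iota\bigl(\mathrm{diag}(e^{\pi i/p},e^{-\pi i/p}),\,\exp(x/p)\bigr).
\]
We may choose the triple over a number field. For large $p$, the map $\iota$ then reduces to characteristic $p$ without change on character lattices. This also gives the meaning of $e$ in the statement.

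Take $p$ so large that the fundamental Weyl modules of $H$ are simple, hence tilting, and that their $SL_2$-weights are at most $p-2$. Their restrictions to $SL_2\times T_x$ are then semisimple and tilting. Each $T_p(\nu)$ is a summand of a tensor product of these modules. Its restriction is therefore a direct sum of modules $T_{SL_2}(a)\boxtimes\mu$, with $\mu$ a character of $T_x$.

We have $\mu(\exp(x/p))>0$. For $a\leq p-2$, the character of $T_{SL_2}(a)$ takes the value $\sin((a+1)\pi/p)/\sin(\pi/p)>0$ at our element. For $a\geq p-1$, the module is projective over the Frobenius kernel \cite[II.E]{Ja}. It is thus free over $\overline{\mathbb F}_p[e]/(e^p)$, and its character is divisible by the Steinberg character, which vanishes at our element. Both assertions follow.
\end{proof}

\begin{proposition}\label{Prop_exist}
For every $w\in W^f$ we have $\Psi_w\geq0$ on $\overline{\mathcal C}$. Consequently $t(x,e)$ is positive.
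\end{proposition}

\begin{proof}
Fix $w$. For $p>\cox$, the characters of the $T_p(\nu)$ in regular blocks are given by antispherical $p$-Kazhdan--Lusztig polynomials \cite{AMRW}. For all large $p$, the $p$-canonical basis element indexed by $w$ is the Kazhdan--Lusztig one \cite{JW}. For such $p$ and any $z\in\mathcal C\cap p^{-1}P^*$, we thus have
\[
\ch T_p(p\cdot wz-\rho^*)=\sum_yn_{y,w}\,\chi^*[p\cdot yz],
\]
where $\chi^*$ is the analogue of $\chi$ for $\Phi^*$. Evaluation at $\exp(Y/p)$ gives
\begin{equation}\label{modularvalue}
\ch T_p(p\cdot wz-\rho^*)\bigl(\exp(Y/p)\bigr)=\Psi_w(z)/D(k),\qquad k_\alpha=\ell_\alpha/p.
\end{equation}
By Lemmas \ref{Lem_D} and \ref{Lem_modular}, we get $\Psi_w(z)\geq0$. As $p$ grows, these points $z$ become dense in $\overline{\mathcal C}$, while $\Psi_w$ does not depend on $p$. This proves the first assertion. The second follows from \eqref{Soergel}, \eqref{quantumvalue} and $D(1)>0$.
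\end{proof}

\section{Classification of the positive points}

\subsection{Labels of a positive character}

Let $\varphi$ be a positive character of $R$. Suppose $\varphi(\tau_\lambda)>0$ and $\varphi(\tau_\mu)>0$. Then $\varphi(\tau_\nu)>0$ for some $\tau_\nu$ occurring in $\tau_\lambda\tau_\mu$. By Lemma \ref{Lem_Mc}, the cell $c(\nu)$ lies below both $c(\lambda)$ and $c(\mu)$. So the finite set of cells $c(\lambda)$ with $\varphi(\tau_\lambda)>0$ has a least element $c$. We call it the \emph{least cell} of $\varphi$.

Let $\mathcal K_\varphi$ be the cone of positive forms $g$ on $M_c$ such that
\[
g(rm)=\varphi(r)g(m)\qquad(r\in R,\ m\in M_c).
\]
It contains the nonzero form induced by $\varphi$.

\begin{definition}
A \emph{label} of $\varphi$ is a pair $(c,\psi)$, where $c$ is the least cell of $\varphi$ and $\psi$ is a positive character of $\mathcal J_c^0$, such that some nonzero $g\in\mathcal K_\varphi$ satisfies $g(a\cdot m)=\psi(a)g(m)$ for all $a\in\mathcal J_c^0$ and $m\in M_c$.
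\end{definition}

By Lemma \ref{Lem_classical} and Theorem \ref{Th_cells}(iv), such a $\psi$ is the evaluation at $\exp x_\psi$ for a hyperbolic $x_\psi\in\Lie F_c$. Each $t\in T$ is uniquely the product of an element $\exp x$, $x\in\mathfrak a$, and an element of the compact torus. We call $x$ the \emph{real part} of $t$.

\begin{proposition}\label{Prop_label}
Every positive character $\varphi$ has a label $(c,\psi)$. If $\varphi$ is the evaluation at $t$, then $x_\psi$ is $G^*$-conjugate to the real part of $t$.
\end{proposition}

\begin{proof}
The ring $R$ is Noetherian, so its subquotient $M_c$ is a finitely generated module. Hence $\mathcal K_\varphi$ is finite-dimensional. It is closed and contains no line. By Lemma \ref{Lem_Mc}, it is stable under the basis elements of the commutative ring $\mathcal J_c^0$. Lemma \ref{Lem_PF} then provides $g$ and $\psi$.

By the parity condition in Theorem \ref{Th_cells}(ii), the signs $(-1)^{l(w)+l(d)}$ define a $\Z/2$-grading of the tensor category of $F_c$-modules. By Tannaka duality, some central $\zeta\in F_c$ with $\zeta^2=1$ acts on each $E_w$ by its sign. Let $V$ be a $G^*$-module and put $a_V=\theta_V\cdot j_d\in\mathcal J_c^0$. By (iv), we have $\psi(a_V)=\tr(\zeta\exp x_\psi,V)$. For $w\in\Gamma$, centrality and (iii) give
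\[
j_w\cdot\theta_V=\theta_V\cdot(j_dj_w)=a_Vj_w.
\]
On the other hand, $(n\theta_V)[z]=\ch V\cdot n[z]$. So $a_V$ and $\ch V\in R$ act in the same way on $M_c$. Applying $g$, we get
\[
\ch V(t)=\tr(\zeta\exp x_\psi,V)\qquad\text{for all }V.
\]
The image of $t$ in the maximal torus $\mathrm{Hom}(Q^*,\C^\times)$ of $G^*$ is therefore conjugate to $\zeta\exp x_\psi$. It remains to compare hyperbolic parts.
\end{proof}

\subsection{A Harnack inequality on the least cell}

We write $\asymp$ when two nonnegative quantities bound each other up to multiplicative constants independent of $\lambda$ and $w$. For each left cell meeting $\Gamma$, choose a representative in $\Gamma$. For $w\in\Gamma$, let $u$ be the representative of its left cell and put
\[
a_w=j_wj_{u^{-1}}.
\]
This element lies in $\mathcal J_c^0$ by Theorem \ref{Th_cells}(ii).

\begin{lemma}\label{Lem_Harnack}
Let $g\in\mathcal K_\varphi$ be nonzero.
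\begin{enumerate}
\item[(i)] We have $g(\tau_\lambda)>0$ whenever $c(\lambda)=c$.
\item[(ii)] If $g(a\cdot m)=\psi(a)g(m)$ for all $a$ and $m$, then $g(\tau_\lambda)\asymp\psi(a_{w(\lambda)})$ for $c(\lambda)=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_w=g(b_w[\rho])$ for $w\in\Gamma$. If $w$ is longest in $wW_z$, then $b_wC_{w_z}=|W_z|b_w$. Applying $g$ to \eqref{transl} and using \eqref{Soergel}, we obtain
\begin{equation}\label{H1}
g(\tau_\lambda)\asymp g_{w(\lambda)}.
\end{equation}
By Lemma \ref{Lem_dom}, for each $y\in W_a$ there is a constant $K_y$ such that
\begin{equation}\label{H2}
g\bigl((b_wC_y)[\rho]\bigr)\leq K_y\,g_w\qquad(w\in\Gamma).
\end{equation}

(i) By \eqref{H1}, some $g_{w'}$ is positive. Let $w\in\Gamma$. As $\Gamma$ is a right cell, $b_{w'}$ occurs in $b_wC_y$ for some $y$. Then $g_w>0$ by \eqref{H2}, and we conclude by \eqref{H1}.

(ii) In $N_c$, the element $a_wb_u$ is $j_wj_{u^{-1}}j_u$. Theorem \ref{Th_cells}(ii) gives
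\[
b_w\ \leq\ a_wb_u\ \leq\ b_wC_{u^{-1}}C_u .
\]
Apply $n\mapsto g(n[\rho])$, expand $C_{u^{-1}}C_u$ in the Kazhdan--Lusztig basis, and use \eqref{H2}. This yields
\[
g_w\leq\psi(a_w)\,g_u\leq K'_u\,g_w
\]
for a constant $K'_u$. There are finitely many representatives $u$, and each $g_u$ is positive. Hence $g_w\asymp\psi(a_w)$, and \eqref{H1} finishes the proof.
\end{proof}

\begin{proposition}\label{Prop_rigid}
Two positive characters having a common label are equal.
\end{proposition}

\begin{proof}
Let $g\in\mathcal K_\varphi$ and $g'\in\mathcal K_{\varphi'}$ realize the label $(c,\psi)$. By Lemma \ref{Lem_Harnack}(ii), there is $K$ such that $K^{-1}g\leq g'\leq Kg$ on the positive cone of $M_c$. Fix $\lambda$ with $c(\lambda)=c$, and $r\in R_+$. Evaluating at $r^n\tau_\lambda$ gives
\[
K^{-1}\varphi(r)^ng(\tau_\lambda)\leq\varphi'(r)^ng'(\tau_\lambda)\leq K\varphi(r)^ng(\tau_\lambda).
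\]
Both $g(\tau_\lambda)$ and $g'(\tau_\lambda)$ are positive. Take $n$-th roots and let $n\to\infty$ to get $\varphi(r)=\varphi'(r)$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{Th_main}
Let $q$ be admissible. The map $x+e\mapsto t(x,e)=\exp(x+\pi ih)$ induces a bijection from the adjoint orbits in $\g^*$ with real spectrum onto the $W$-orbits of points of $T$ at which all tilting characters are nonnegative.
\end{theorem}

\begin{proof}
Fix a dominant $x\in\mathfrak a$. Let $\mathcal O_x$ be the set of adjoint orbits whose semisimple part is conjugate to $x$. It is in bijection with the set of nilpotent orbits of $\mathfrak l_x$, so it is finite. Let $\mathcal P_x$ be the set of $W$-orbits of positive points with real part in $Wx$. Proposition \ref{Prop_exist} and Lemma \ref{Lem_inj} give an injection $\mathcal O_x\to\mathcal P_x$.

Conversely, choose a label $(c,\psi)$ for each element of $\mathcal P_x$, and associate to it the orbit of $x_\psi+e_c$. This orbit lies in $\mathcal O_x$ by Proposition \ref{Prop_label}. Its nilpotent part determines $c$. The orbit then determines $x_\psi$ up to conjugacy by the centralizer of $e_c$. Projecting this centralizer onto $F_c$ along its unipotent radical, we see that $x_\psi$ is determined up to conjugacy by $F_c$. So the orbit determines the label. By Proposition \ref{Prop_rigid}, we have an injection $\mathcal P_x\to\mathcal O_x$.

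As $\mathcal O_x$ is finite, both injections are bijections.
\end{proof}

The theorem extends at once to simply connected semisimple groups, since the characters $\tau_\lambda$ and the orbits are products over the simple factors.

\begin{corollary}\label{Cor_cell}
Let $c$ be the cell attached to the orbit $G^*\cdot e$. Then $\tau_\lambda(t(x,e))$ vanishes unless $c(\lambda)\geq c$, and it is positive when $c(\lambda)=c$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem_Harnack}(i), it suffices to show that $c$ is the least cell of $t(x,e)$. Take $w\in c\cap W^f$, a large prime $p$, and $z=\rho^*/p$. By \cite[Theorem 1.1]{AHR}, the support variety of $T_p(p\cdot wz-\rho^*)$ contains the reduction of $e$. By \cite{FP}, this module is then not free over $\overline{\mathbb F}_p[e]/(e^p)$. So $\Psi_w(z)>0$ by Lemma \ref{Lem_modular} and \eqref{modularvalue}.

The function $\Psi_w$ is nonnegative on $\mathcal C$. It is an eigenfunction of the Laplacian, with the real eigenvalue $(Y,Y)=(x,x)-\pi^2(h,h)$. By the strong maximum principle it is positive on all of $\mathcal C$, in particular at $\rho$. By \eqref{quantumvalue}, the least cell of $t(x,e)$ is therefore $\leq c$.

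Let $\sigma$ be the permutation $\mathcal O_x\to\mathcal P_x\to\mathcal O_x$ from the previous proof. Write $\mathbf c(o)$ for the cell attached to the nilpotent part of $o\in\mathcal O_x$. We have just shown that $\mathbf c(\sigma o)\leq\mathbf c(o)$ for every $o$. Going around the cycles of $\sigma$ forces equality.
\end{proof}

\begin{example}\label{Ex_C2}
Let $\g=\mathfrak{sp}_4$ and let $q$ have odd order $\ell\geq5$. Put $\omega=e^{\pi i/\ell}$. Write $(t_1,t_2)$ for the element of $T$ with eigenvalues $t_1^{\pm1},t_2^{\pm1}$ on $\C^4$. Up to $W$, the positive points are the following.
\[
\begin{array}{c|l}
\text{Jordan type of }e&\text{positive points}\\\hline
(1,1,1,1)&(a,b),\quad a\geq b\geq1\\
(2,1,1)&(a,\omega),\quad a\geq1\\
(2,2)&(a\omega,a\omega^{-1}),\quad a\geq1\\
(4)&(\omega^3,\omega)
\end{array}
\]
\end{example}

\section{Harmonic functions on multiplicative tilting graphs}

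Given a tilting module $V$, let $m_\lambda^\mu$ be the multiplicity of $T(\mu)$ as a summand of $T(\lambda)\otimes V$.

\subsection{Time-homogeneous harmonic functions}

\begin{corollary}\label{Cor_hom}
Suppose that every $T(\lambda)$ is a summand of a tensor power of $V$, and let $r>0$. Consider the functions $\varphi:P_+\to\R_{\geq0}$ with $\varphi(0)=1$ and $\sum_\mu m_\lambda^\mu\varphi(\mu)=r\varphi(\lambda)$. The extreme ones are exactly the functions $\lambda\mapsto\tau_\lambda(t(x,e))$ with $\ch V(t(x,e))=r$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Th_ring} to $R$ and $v=r^{-1}\ch V$, and then Theorem \ref{Th_main}.
\end{proof}

\subsection{The minimal boundary}

Now fix a nonzero $\kappa\in P_+$ and take $V=T(\kappa)$. Let $\mathcal G$ be the graph whose vertices are the pairs $(\lambda,n)$ such that $T(\lambda)$ is a summand of $V^{\otimes n}$. It has an arrow of weight $m_\lambda^\mu$ from $(\lambda,n)$ to $(\mu,n+1)$. This is the multiplicative graph of the based algebra
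\[
\mathcal A=\mathrm{span}\{\tau_\lambda u^n\mid(\lambda,n)\in\mathcal G\}\subset R[u],\qquad v=\tau_\kappa u.
\]

For $S\subset I$, let $Q_S$ be the lattice spanned by the $\alpha_i$, $i\in S$. Let $G_S$ be the derived group of the corresponding Levi subgroup, which is simply connected. Write $\tau^S_\lambda$ for the indecomposable tilting character of $G_S$ whose highest weight is the restriction of $\lambda$. Let $\mathcal A_S$ and $\g_S^*$ be the analogues of $\mathcal A$ and $\g^*$ for $G_S$. As in \cite{LT}, call $S$ \emph{$\kappa$-admissible} when $\kappa$ is nontrivial on each simple factor of $G_S$. The empty set is allowed.

\begin{lemma}\label{Lem_trunc}
There is a surjective algebra morphism $\mathcal A\to\mathcal A_S$ sending $\tau_\lambda u^n$ to $\tau_\lambda^Su^n$ if $n\kappa-\lambda\in Q_S$, and to $0$ otherwise. It maps the basis elements it does not kill bijectively onto the basis of $\mathcal A_S$.
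\end{lemma}

\begin{proof}
In degree $n$, keep the weights lying in $n\kappa+Q_S$ and restrict them to $G_S$. This is multiplicative because all weights in degree $n$ are $\leq n\kappa$. For the same reason, $\tau_\lambda u^n$ is killed when $n\kappa-\lambda\notin Q_S$.

Otherwise we obtain the character of the sum of the weight spaces of $T(\lambda)$ with weights in $\lambda+Q_S$. This is the indecomposable tilting module of highest weight $\lambda$ for the Levi subalgebra, exactly as for algebraic groups \cite{Do}. Indeed, the truncation is exact and sends Weyl and dual Weyl modules to their Levi analogues or to zero. By induction on filtrations, it is surjective on morphisms from a module with a Weyl filtration to a module with a dual Weyl filtration. So the truncation of $T(\lambda)$ is tilting and has a local endomorphism ring. Finally, restriction to $G_S$ is injective on $n\kappa+Q_S$.
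\end{proof}

\begin{lemma}\label{Lem_fill}
Let $G$ be semisimple and $\kappa$ nontrivial on each simple factor. There are integers $n_0,\ell_0>0$ with the following property. If $\ell\geq\ell_0$, if $\lambda\in P_+\cap(n\kappa+Q)$, and if $(n-n_0)\kappa-\lambda$ is a nonnegative real combination of simple roots, then $(\lambda,n)\in\mathcal G$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the semigroup of pairs $(\lambda,n)$ such that $V(\lambda)\subset V(\kappa)^{\otimes n}$ for the complex group $G$. The vertices of $\mathcal G$ also form a semigroup. A given element of $\Sigma$ is a vertex once $\ell$ is large, since $\tau_\mu$ is a Weyl character when $\mu+\rho\in\mathcal C$. It thus suffices to find $n_0$ and a finitely generated subsemigroup of $\Sigma$ containing all the pairs in the statement.

Let $\Lambda$ be the lattice of pairs $(\lambda,n)$ with $\lambda\in n\kappa+Q$. Let $\mathcal K$ be the cone of pairs $(\lambda,s)\in P_\R\times\R$ such that $\lambda$ is dominant and $s\kappa-\lambda$ is a nonnegative combination of simple roots. Suppose that $(\lambda,1)$ spans an extreme ray, and let $S$ be the support of $\kappa-\lambda$. A node $i\notin S$ with $\langle\lambda,\alpha_i^\vee\rangle=0$ has no neighbour in $S$. So $\lambda$ is orthogonal to $Q_S$, for otherwise it could be moved both ways in the span of $Q_S$. Let $V_S\subset V(\kappa)$ be the $G_S$-module generated by the highest weight vector, and let $k=\dim V_S$. The determinant line of $V_S^{\otimes k}$ is a highest weight line of $V(\kappa)^{\otimes k}$, of weight $k\lambda$. Thus $\mathcal K$ is generated by finitely many elements $g_j\in\Sigma$. Consequently there is a finite set $\mathcal Y\subset\mathcal K\cap\Lambda$ such that
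\[
\mathcal K\cap\Lambda=\mathcal Y+\sum_j\Z_{\geq0}\,g_j .
\]

Let $\delta=\dim V(\kappa)$, so that $(0,\delta)\in\Sigma$. The image of $G\times\C^\times$ in $GL(V(\kappa))$ has weight lattice $\Lambda$. Each of its simple modules occurs in some $V(\kappa)^{\otimes i}\otimes(V(\kappa)^*)^{\otimes j}$, and $V(\kappa)^*\otimes\det$ embeds in $V(\kappa)^{\otimes(\delta-1)}$. Hence there is a multiple $n_0$ of $\delta$ with $\mathcal Y+(0,n_0)\subset\Sigma$. These elements and the $g_j$ generate a semigroup containing $(\mathcal K\cap\Lambda)+(0,n_0)$, as required.
\end{proof}

Let $\ell_0(\kappa)$ be the largest of the bounds $\ell_0$ for the groups $G_S$ with $S$ $\kappa$-admissible. Assume $\ell\geq\ell_0(\kappa)$. Let $S$ be $\kappa$-admissible and let $t$ be a positive point for $G_S$. By the lemma, $1\leq(\tau_\kappa^S)^n$ for some $n>0$. So $\tau_\kappa^S(t)>0$, and we may set
\[
\varphi_{S,t}(\lambda,n)=
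\begin{cases}
\tau^S_\lambda(t)\big/\tau^S_\kappa(t)^n&\text{if }n\kappa-\lambda\in Q_S,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{Th_boundary}
Let $q$ be admissible with $\ell\geq\ell_0(\kappa)$. The extremal harmonic functions on $\mathcal G$ are the functions $\varphi_{S,t(x,e)}$, where $S$ runs over the $\kappa$-admissible subsets of $I$ and $x+e$ runs over the adjoint orbits in $\g_S^*$ with real spectrum. These functions are pairwise distinct.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem_trunc}, each $\varphi_{S,t}$ is a positive character of $\mathcal A$ with value $1$ at $v$. It is extremal by Theorem \ref{Th_ring}.

Conversely, let $f$ be a positive character of $\mathcal A$ with $f(v)=1$. Let $S(f)$ be the union of the supports of the $n\kappa-\lambda$, taken over the vertices where $f>0$. Then $f$ factors through a positive character of $\mathcal A_{S(f)}$. The set $S(f)$ is $\kappa$-admissible, because a simple factor on which $\kappa$ is trivial acts trivially on the truncated module and so contributes no root. If $S(f)$ is empty we are done. Otherwise we replace $G$ by $G_{S(f)}$ and assume $S(f)=I$.

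For each $i\in I$, choose a vertex $(\lambda,n)$ where $f>0$ and $\alpha_i$ occurs in $n\kappa-\lambda$. The product of the corresponding basis elements contains a basis element $\xi=\tau_\nu u^m$ with
\[
f(\xi)>0\quad\text{and}\quad m\kappa-\nu\geq\sum_{i\in I}\alpha_i .
\]
Let $\mathcal B\subset R[u^{\pm1}]$ be the based algebra spanned by all $\tau_\lambda u^n$ with $n\in\Z$ and $\lambda\in n\kappa+Q$. For $\beta\in\mathcal B_+$, Lemma \ref{Lem_fill} shows that $\beta\xi^k\in\mathcal A_+$ for all large $k$. The formula $f(\beta)=f(\beta\xi^k)/f(\xi)^k$ therefore extends $f$ to a positive character of $\mathcal B$, and this extension is unique.

Let $k_0$ be the order of $\kappa$ in $P/Q$. As $u^{\pm k_0}\in\mathcal B$, we have $f(u^{k_0})=r^{-k_0}$ for a unique $r>0$. Let $R'\subset R$ be the subalgebra spanned by the $\tau_\lambda$ with $\lambda\in Q+\Z\kappa$. For $\lambda\in n\kappa+Q$, the number
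\[
\varphi(\tau_\lambda)=r^nf(\tau_\lambda u^n)
\]
does not depend on $n$. This defines a positive character $\varphi$ of $R'$, with $\varphi(\tau_\kappa)=r$.

We next extend $\varphi$ to $R$. The algebra $R$ is graded by the finite group $P/(Q+\Z\kappa)$ and is a finite module over its neutral component $R'$. Consider the positive forms $g$ on $R$ such that $g(ab)=\varphi(a)g(b)$ for $a\in R'$ and $b\in R$. They form a finite-dimensional cone, which contains the extension of $\varphi$ by zero. Lemma \ref{Lem_PF}, applied to the multiplications by the $\tau_\lambda$, gives a positive character of $R$ extending $\varphi$. It is unique, since a power of each $\tau_\lambda$ lies in $R'$. By Theorem \ref{Th_main}, it is the evaluation at some $t(x,e)$. Thus $f=\varphi_{I,t(x,e)}$.

All the extensions above were unique, so $f$ determines the orbit of $x+e$ once we know that $S(\varphi_{S,t})=S$. To check this, use Lemma \ref{Lem_fill} for $G_S$ to find a vertex $(\lambda,n)$ with $n>0$, $n\kappa-\lambda\in Q_S$ and $\tau^S_\lambda=1$. The function $\varphi_{S,t}$ is positive there. The restriction of $n\kappa-\lambda$ to $G_S$ is dominant and nonzero on each simple factor, so its support is all of $S$.
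\end{proof}

\begin{example}
In Example \ref{Ex_C2}, take $\kappa=\omega_1$ and $\ell$ large. The $\kappa$-admissible sets are $\emptyset$, $\{1\}$ and $\{1,2\}$. The parameters with $e=0$ give the classical boundary, which is a closed triangle \cite{LT}. Jordan type $(2,1,1)$ adds an arc, which reaches the vertex $S=\emptyset$ of the triangle as $a\to\infty$. Type $(2,2)$ adds a separate arc, whose end at $a=\infty$ is the function with $S=\{1\}$ and $e\neq0$. Type $(4)$ adds an isolated point, the fusion walk in the alcove.
\end{example}

\subsection{The associated Markov chains}

Keep the assumptions of Theorem \ref{Th_boundary} and let $t=t(x,e)$. The central measure of $\varphi_{I,t}$ is the law of the Markov chain $(H_n)_{n\geq0}$ on $\{\lambda\in P_+\mid\tau_\lambda(t)>0\}$ which starts at $0$ and has transition matrix
\[
\Pi(\lambda,\mu)=m_\lambda^\mu\,\frac{\tau_\mu(t)}{\tau_\lambda(t)\,\tau_\kappa(t)}.
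\]
The other extremal central measures are the chains of this form for the groups $G_S$.

\begin{proposition}
Let $c$ be the cell attached to $e$. The set $\{\lambda\mid c(\lambda)=c\}$ is absorbing, and $\mathbb P(c(H_n)\neq c)$ tends to zero exponentially fast.
\end{proposition}

\begin{proof}
If $c(\lambda)=c$, every summand $T(\mu)$ of the tensor product of $T(\lambda)$ with a tilting module satisfies $c(\mu)\leq c$. By Corollary \ref{Cor_cell}, those with $\tau_\mu(t)>0$ satisfy $c(\mu)=c$. This proves the first assertion.

Take $w\in c\cap W^f$ and $\nu=w\rho-\rho\in Q$. By Lemma \ref{Lem_fill}, the module $T(\nu)$ is a summand of some $V^{\otimes k}$. From any state $\lambda$, the summands of $T(\lambda)\otimes T(\nu)$ contribute $\tau_\nu(t)/\tau_\kappa(t)^k$ to the probability of being in the cell $c$ after $k$ steps. This number is positive by Corollary \ref{Cor_cell}, and it does not depend on $\lambda$.
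\end{proof}

\end{document}
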